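\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathsf T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{\bf A Characterization of Ideal Quantum Secret Sharing\\ with Qubit Shares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the access structures of perfect quantum secret sharing schemes in which the secret and every share is a single qubit. They are exactly the ports of Hermitian self-orthogonal linear codes over $\F_4$. The encoding may be an arbitrary quantum channel. Hence every such scheme can be replaced by a stabilizer scheme with the same access structure and the same share size.

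We obtain this from a classification of the qubit states whose entropies define a matroid. We also show that a $3$-connected non-binary matroid determines such a state up to local unitaries. The proofs combine the Pauli expansion of reduced density matrices with matroid connectivity and the uniqueness of the five-qubit code.
\end{abstract}

\section*{AI disclosure}
The arguments and the text of this manuscript were produced by an AI system. They have not been checked by a human referee or a proof assistant.

\tableofcontents

\section{Introduction}

A central problem in secret sharing is to decide which access structures can be realized with the smallest possible shares. In \emph{quantum} secret sharing~\cite{CGL}, a dealer encodes an unknown state into shares. Authorized sets of players can recover the state, and all other sets learn nothing. Monotonicity and the no-cloning theorem are the only obstructions to the existence of a scheme~\cite{Gottesman,Smith}, but the general constructions use large shares. A share that matters must be at least as large as the secret~\cite{Gottesman}. A scheme that meets this bound for every player is called \emph{ideal}.

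For classical secrets, Brickell and Davenport~\cite{BD} showed that the access structure of an ideal scheme is the port of a matroid. Not every matroid occurs, and exact answers are known for small alphabets. Alphabets of size $2$ and $3$ give the binary and the ternary matroids~\cite{BC}. Kalantari and Khazaei recently proved that sizes $4$ and $5$ give the matroids representable over $\F_4$ and $\F_5$~\cite{KK4,KK5}.

Sarvepalli and Raussendorf~\cite{SR} initiated the search for a matroidal characterization in the quantum setting. They constructed ideal schemes from representable identically self-dual matroids. Mat\'u\v s~\cite{Matus} proved that every ideal pure-state scheme comes from an identically self-dual matroid. This necessary condition does not decide what can be done in a given dimension. For example, two-out-of-three sharing is possible with qutrits and impossible with qubits. To our knowledge, the ideal quantum access structures have not been determined for any fixed share dimension. We determine them for qubits.

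An \emph{access structure} on $[n]$ is a nonempty upward closed family $\Gamma$ of nonempty subsets of $[n]$. We always assume that it is \emph{connected}, which means that each player lies in a minimal member of $\Gamma$. Other players can simply be discarded.

\begin{definition}[Ideal qubit schemes]
An \emph{ideal qubit scheme} for $\Gamma$ is a quantum channel from one qubit to $n$ qubits with the following property. For $A\in\Gamma$, some channel acting on the qubits in $A$ recovers the input exactly. For $A\notin\Gamma$, the state of the qubits in $A$ does not depend on the input. The scheme is \emph{pure} if the channel is an isometry.
\end{definition}

A linear code $Q\subseteq\F_4^{\{0,1,\dots,n\}}$ is \emph{Hermitian self-orthogonal} if $\sum_e u_e\overline{v_e}=0$ for all $u,v\in Q$. It is \emph{Hermitian self-dual} if in addition $\dim Q=(n+1)/2$. Its \emph{port} is the family of sets $A\subseteq[n]$ for which some $u\in Q$ has $u_0\ne0$ and $\supp u\subseteq A\cup\{0\}$. The stabilizer construction of~\cite{CRSS} turns a Hermitian self-orthogonal code into an ideal qubit scheme for its port. Our main theorem says that no other access structure has such a scheme.

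The schemes themselves are much more varied than their access structures. Rains~\cite{Rains} constructed a nonadditive $((6,16,2))$ code, and it gives an ideal five-out-of-five scheme that is not locally equivalent to a stabilizer scheme. So one cannot prove the theorem by showing that every scheme is a stabilizer scheme. There is a second difficulty. Classical arguments pass to a smaller scheme by conditioning on the value of a share, and a qubit has no value to condition on. We work instead with the reduced density matrices on the circuits of the matroid. Comparing two overlapping circuits forces their reduced states to factor, and connectivity then spreads the factorization through the matroid.

The result belongs to recent work on the relation between quantum erasure correction and matroids. Song and Cao~\cite{SC} study how the local dimension restricts erasure correction on the Fano plane, and which dimensions admit ideal stabilizer schemes for some particular access structures. Ganguly~\cite{Ganguly} relates stabilizer schemes to symplectic matroids. Our theorem concerns all access structures and all encodings, in dimension two. It contains the four-letter theorem of~\cite{KK4} as its commutative case (Corollary~\ref{cor:classical}). We make no claim about shares of higher dimension.

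\section{Preliminaries}

\subsection{Definitions and Notation}

Let $E$ be a finite set of qubits. All operators act on the whole of $E$, and $\A_X$ is the algebra of operators that act trivially outside $X\subseteq E$. We write $\tau$ for the normalized trace, and put $\langle A,B\rangle=\tau(A^\dagger B)$ and $\|A\|^2=\langle A,A\rangle$. The Pauli matrices on qubit $i$ are $\sigma^i_1,\sigma^i_2,\sigma^i_3$. Logarithms are binary.

Let $\E_X$ be the normalized partial trace over $X$, followed by tensoring with the identity on $X$. It is the orthogonal projection onto $\A_{E\setminus X}$, and factors from $\A_{E\setminus X}$ can be pulled out of it on either side. It is also the average of the $4^{|X|}$ Pauli conjugations on $X$. Therefore
\begin{equation}\label{eq:dominate}
A\le 4^{|X|}\,\E_XA\qquad\text{for }A\ge0 .
\end{equation}
An operator $A\in\A_X$ is \emph{full on $X$} if $\E_xA=0$ for every $x\in X$. Equivalently, it is a combination of Pauli strings with support exactly $X$. The spin flip $A\mapsto A^\flat=\sigma_2^{\otimes E}A^\T\sigma_2^{\otimes E}$ reverses products and maps projections to projections. If $A$ is full on $X$, then $A^\flat=(-1)^{|X|}A$.

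\subsection{Matroids}

We follow Oxley~\cite{Oxley}. For a matroid with rank function $r$, the \emph{nullity} of $X$ is $\nu(X)=|X|-r(X)$. A matroid is \emph{quaternary} if it is representable over $\F_4$. For a code $Q$, let $Q_X$ be the subcode of words supported in $X$. The \emph{matroid of} a linear code $Q$ is defined by $\nu(X)=\dim Q_X$. It is represented by any parity-check matrix of $Q$.

A \emph{line} is a set $L$ of nullity $2$ that is a union of two circuits. The dual of the restriction to $L$ has rank $2$, and its parallel classes $X_1,\dots,X_k$ partition $L$. We call them the \emph{classes} of $L$. The circuits in $L$ are exactly the sets $L\setminus X_j$. A subset of $L$ is independent exactly when its complement in $L$ meets two classes. The circuits of $L$ are disjoint if $k=2$, and they intersect pairwise if $k\ge3$. The union of two fundamental circuits of the same basis is always a line.

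Let $\lambda(X)=r(X)+r(E\setminus X)-r(E)$. A connected matroid is \emph{$3$-connected} if $\lambda(X)\ge2$ whenever $X$ and $E\setminus X$ both have at least two elements.

\subsection{Known Results}

\begin{theorem}[{Brickell--Davenport~\cite{BD}; for this form see~\cite{MP} and~\cite[Section~3]{Csirmaz}}]\label{thm:BD}
Let $\Gamma$ be a connected access structure on $[n]$. Let $r$ be a monotone submodular function on the subsets of $\{0,\dots,n\}$, with $r(\emptyset)=0$ and $r(\{e\})\le1$ for all $e$. Suppose that $r(A\cup\{0\})-r(A)$ equals $0$ for $A\in\Gamma$ and equals $1$ for all other $A\subseteq[n]$. Then $r$ is the rank function of a matroid.
\end{theorem}

\begin{theorem}[{Tutte; see~\cite{Oxley}}]\label{thm:tutte}
\begin{enumerate}
\item Every non-binary matroid has a $U_{2,4}$-minor. Hence it has a line with at least four classes.
\item For disjoint sets $B,B'$, there is a minor on $B\cup B'$ in which $\lambda(B)$ equals the minimum of $\lambda(X)$ in the original matroid over all $X$ with $B\subseteq X\subseteq E\setminus B'$.
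\end{enumerate}
\end{theorem}

\begin{theorem}[Kahn~\cite{Kahn}]\label{thm:kahn}
Two $\F_4$-representations of a $3$-connected matroid differ by row operations, column scalings, and possibly the field automorphism.
\end{theorem}

\begin{theorem}[{Rains~\cite[Corollary~10]{Rains}}]\label{thm:rains}
Every $((5,2,3))$ qubit code is equivalent under local unitaries to the five-qubit stabilizer code.
\end{theorem}

We also use a classical fact~\cite{DK}. A Latin square of order $4$ is isotopic to the table of $\mathbb Z_4$ or of $\F_2^2$, and only the second kind has an orthogonal mate.

\subsection{Schemes and Matroidal States}

For a state $\rho$ on $E$, let $S(X)$ be the von Neumann entropy of the marginal $\rho_X$. Following Mat\'u\v s~\cite{Matus}, put
\[
r(X)=\tfrac12\bigl(|X|+S(X)\bigr).
\]
This function is submodular by strong subadditivity. Adding a qubit changes $S$ by at most $1$ in absolute value, so it increases $r$ by a number in $[0,1]$.

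\begin{definition}[Matroidal states]
The state $\rho$ is \emph{matroidal} if $r$ is integer-valued. In that case $r$ is the rank function of a matroid $M(\rho)$, and $S(X)=|X|-2\nu(X)$.
\end{definition}

Identify $\F_4^\times$ with the three Pauli matrices. A Hermitian self-orthogonal code $Q$ then defines a stabilizer group, up to signs~\cite{CRSS}. Let $\rho_Q$ be the maximally mixed state on the stabilized subspace. Its entropies are $S(X)=|X|-2\dim Q_X$. So $\rho_Q$ is matroidal, and its matroid is that of $Q$.

A channel from one qubit to $n$ qubits corresponds to its Choi state, which is a state on $\{0,\dots,n\}$ with $\rho_0=I/2$. A set $A$ can recover the input exactly when $S(A\cup\{0\})-S(A)=-1$~\cite{SN}. It learns nothing exactly when this difference is $+1$. Theorem~\ref{thm:BD} now gives the following lemma, which for pure schemes is due to Mat\'u\v s.

\begin{lemma}\label{lem:scheme}
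The Choi state of an ideal qubit scheme for $\Gamma$ is matroidal, and $A\in\Gamma$ if and only if $\nu(A\cup\{0\})>\nu(A)$.
\end{lemma}

\section{Main Theorem and Proof Outline}

\begin{theorem}[Main theorem]\label{thm:main}
A connected access structure has an ideal qubit scheme if and only if it is the port of a Hermitian self-orthogonal linear code over $\F_4$. It has a pure ideal qubit scheme if and only if it is the port of a Hermitian self-dual code.
\end{theorem}

The main theorem follows from a statement about states.

\begin{theorem}[Matroids of qubit states]\label{thm:matroid}
For a matroid $M$, the following are equivalent.
\begin{enumerate}
\item $M=M(\rho)$ for some matroidal qubit state $\rho$.
\item $M$ is quaternary, all its circuits have even size, and in every line with exactly three classes each class has even size.
\item $M$ is the matroid of a Hermitian self-orthogonal linear code over $\F_4$.
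\end{enumerate}
\end{theorem}

The proof also gives a rigidity theorem. For $M=U_{3,6}$ it is Rains's theorem that the absolutely maximally entangled state of six qubits is unique~\cite{Rains}.

\begin{theorem}[Rigidity]\label{thm:rigid}
Let $\rho$ be a matroidal state such that $M(\rho)$ is $3$-connected and non-binary. Then $\rho$ is equivalent under local unitaries to $\rho_Q$ for a Hermitian self-orthogonal code $Q$. Every qubit state with the same entropies as $\rho$ is equivalent to $\rho$ under local unitaries.
\end{theorem}

\paragraph{Proof Overview}
The marginal of a matroidal state on a circuit $C$ is proportional to a projection $(I+H_C)/4$, where $H_C$ is full on $C$. For a state $\rho_Q$, the operator $H_C$ is a sum of three Pauli strings. In general it has operator Schmidt rank at least $3$ across every cut. We call a cut of rank exactly $3$ a \emph{split}. Section~\ref{sec:splits} develops the properties of splits.

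In Section~\ref{sec:lines} we prove that every class of a line with at least three classes is a split. For three classes this is the equality case of a norm bound. For four or more classes it depends on a fact special to qubits: a $3\times3$ orthogonal matrix with zero diagonal is a signed permutation matrix.

In Section~\ref{sec:rigid} we treat $3$-connected non-binary matroids. A line with at least four classes writes one $H_C$ as a sum of three product operators. Further lines supply crossing splits, which refine the factors until the state has stabilizer form. Section~\ref{sec:main} reduces the general case to this one.

In Sections~\ref{sec:splits} to~\ref{sec:rigid}, we fix a matroidal state $\rho$ with matroid $M$.

\section{Circuits and Splits}\label{sec:splits}

\subsection{Marginals Are Projections}

\begin{lemma}\label{lem:flat}
For every $X\subseteq E$, the operator $\Pi_X=4^{-\nu(X)}2^{|X|}\rho_X\otimes I$ is a projection with $\tau(\Pi_X)=4^{-\nu(X)}$. If $Y\subseteq X$, then $\Pi_X\le\Pi_Y$ and
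\begin{equation}\label{eq:marginal}
\E_{X\setminus Y}\Pi_X=4^{\nu(Y)-\nu(X)}\,\Pi_Y .
\end{equation}
\end{lemma}

\begin{proof}
Put $D=2^{|X|}\rho_X\otimes I$, so that $\tau(D)=1$. Let $B$ be a basis of $X$. Then $S(B)=|B|$, so $\rho_B$ is maximally mixed, and~\eqref{eq:dominate} gives $D\le4^{\nu(X)}I$. On the other hand,
\[
\tau(D\log D)=|X|-S(X)=\log 4^{\nu(X)}.
\]
So every nonzero eigenvalue of $D$ equals $4^{\nu(X)}$. Equation~\eqref{eq:marginal} holds by definition. Together with~\eqref{eq:dominate}, it puts the range of $\Pi_X$ inside that of $\Pi_Y$.
\end{proof}

For a circuit $C$ we have $\E_x\Pi_C=I/4$ for all $x\in C$. Hence
\[
\Pi_C=\tfrac14(I+H_C),\qquad H_C\text{ is full on }C,\qquad\|H_C\|^2=3 .
\]

\begin{lemma}\label{lem:even}
Every circuit has even size.
\end{lemma}

\begin{proof}
If $|C|$ is odd, then $\Pi_C^\flat=(I-H_C)/4$. This operator has the eigenvalue $-1/2$, so it is not a projection.
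\end{proof}

\begin{lemma}\label{lem:product}
Let $C$ be a circuit and let $\nu(Y\cup C)=\nu(Y)+1$. Then $\Pi_C\Pi_Y=\Pi_Y\Pi_C=\Pi_{Y\cup C}$.
\end{lemma}

\begin{proof}
Put $\Pi=\Pi_{Y\cup C}$. Averaging over a qubit of $C\setminus Y$ gives $\tau(\Pi_C\Pi_Y)=\tau(\Pi_Y)/4=\tau(\Pi)$. Since $\Pi\le\Pi_C$ and $\Pi\le\Pi_Y$, we get $\|\Pi_C\Pi_Y-\Pi\|^2=\tau(\Pi_C\Pi_Y)-\tau(\Pi)=0$.
\end{proof}

\subsection{Splits}

\begin{lemma}\label{lem:contract}
Let $C$ be a circuit, let $\emptyset\ne X\subset C$, and let $y\in C\setminus X$. If $A$ acts trivially on $y$, then $\|4\,\E_X(\Pi_CA)\|\le\|A\|$.
\end{lemma}

\begin{proof}
Put $B=4\,\E_X(\Pi_CA)$. Averaging over $y$ gives $\|\Pi_CA\|=\|A\|/2$, and averaging over $X$ gives $\|\Pi_CB\|=\|B\|/2$. Therefore
\begin{equation}\label{eq:CS}
\|B\|^2=4\langle\Pi_CB,\Pi_CA\rangle\le\|A\|\,\|B\| .
\end{equation}
This proves the bound.
\end{proof}

For $\emptyset\ne X\subsetneq C$ and $Y=C\setminus X$, take an operator Schmidt decomposition
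\[
H_C=\sum_\mu s_\mu\,\alpha_\mu\otimes\beta_\mu,\qquad s_\mu>0 .
\]
Here the $\alpha_\mu$ are orthonormal, Hermitian and full on $X$, and likewise the $\beta_\mu$ on $Y$. Since $4\,\E_X(\Pi_C\alpha_\mu)=s_\mu\beta_\mu$, Lemma~\ref{lem:contract} gives $s_\mu\le1$. Also $\sum s_\mu^2=3$. So there are at least three terms.

\begin{definition}[Splits]
The set $X$ is a \emph{split} of $C$ if there are exactly three terms, or equivalently if all $s_\mu$ equal $1$. We then put $\B_C(X)=\operatorname{span}(I,\alpha_1,\alpha_2,\alpha_3)$.
\end{definition}

\begin{lemma}\label{lem:algebra}
Let $X$ be a split of $C$, and let $Y=C\setminus X$. Then $\B_C(X)$ is a $*$-algebra. If $|X|$ is odd, it is isomorphic to $M_2(\C)$. If $|X|$ is even, it is isomorphic to $\C^4$, and
\begin{equation}\label{eq:classical}
\Pi_C=\sum_{c=1}^4\epsilon_c\otimes\epsilon'_c ,
\end{equation}
where $\epsilon_c$ and $\epsilon'_c$ are the minimal projections of $\B_C(X)$ and $\B_C(Y)$. Each of them has normalized trace $1/4$.
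\end{lemma}

\begin{proof}
Let $A\in\A_X$ and $B=4\,\E_X(\Pi_CA)\in\B_C(Y)$. By the Schmidt decomposition, $\|B\|=\|A\|$ exactly when $A\in\B_C(X)$. In that case equality in~\eqref{eq:CS} gives $\Pi_CA=\Pi_CB$. Conversely, if $\Pi_CA=\Pi_CB'$ for some $B'\in\A_Y$, then $B'=B$ and $\|B\|=\|A\|$. Thus
\[
\B_C(X)=\{A\in\A_X:\Pi_CA\in\Pi_C\A_Y\}.
\]
This set is closed under products, because $\A_X$ commutes with $\A_Y$. So it is a four-dimensional $*$-algebra, isomorphic to $M_2(\C)$ or $\C^4$.

If $|X|$ is odd, the spin flip sends a projection $\epsilon\in\B_C(X)$ to $2\tau(\epsilon)I-\epsilon$. So every nontrivial projection has normalized trace $1/2$, which excludes $\C^4$.

If $|X|$ is even, the spin flip fixes $\B_C(X)$ pointwise and reverses products, so the algebra is commutative. The same holds for $Y$, by Lemma~\ref{lem:even}. Now $\Pi_C$ is the sum of $\epsilon_c\otimes\epsilon'_d$ over some set of pairs $(c,d)$. The relation $\Pi_C\epsilon_c\in\Pi_C\B_C(Y)$ shows that each $d$ occurs at most once. By symmetry, so does each $c$. Finally, $\E_X\Pi_C=\E_Y\Pi_C=I/4$ shows that all indices occur, and that the traces are $1/4$.
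\end{proof}

Two subsets $X,X'$ of $C$ \emph{cross} if the four sets $X\cap X'$, $X\setminus X'$, $X'\setminus X$ and $C\setminus(X\cup X')$ are nonempty. The next lemma is the usual uncrossing argument for a submodular function, as in~\cite{CE}.

\begin{lemma}\label{lem:uncross}
If two splits of $C$ cross, then their union is a split.
\end{lemma}

\begin{proof}
Regard $H_C/\sqrt3$ as a unit vector in $\bigotimes_{x\in C}\A_{\{x\}}$. Let $f(X)$ be its entanglement entropy across $X$. For nonempty proper $X$, the Schmidt weights $s_\mu^2/3$ are at most $1/3$. So $f(X)\ge\log3$, with equality exactly for splits. By strong subadditivity, $f(X\cup X')+f(X\cap X')\le f(X)+f(X')=2\log3$.
\end{proof}

\subsection{Linear Partitions}

\begin{definition}[Frames and linear partitions]
A \emph{frame} on a nonempty set $X$ is a triple $\alpha_1,\alpha_2,\alpha_3$ of Hermitian unitaries, each full on $X$, with $\alpha_1\alpha_2\in\C\alpha_3$. A partition of a circuit $C$ into at least two parts is \emph{linear} if there is a frame $\alpha^X$ on each part $X$ such that
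\[
H_C=\Lambda_1+\Lambda_2+\Lambda_3,\qquad\Lambda_a=\bigotimes_X\alpha^X_a .
\]
\end{definition}

In a frame, the product of any two distinct members is proportional to the third. So a frame is orthonormal. When we compare frames, we ignore their order and signs. In a linear partition, every nonempty proper union of parts is a split.

If $X$ is an even split, then $\B_C(X)$ has exactly three traceless Hermitian unitaries up to sign. They form its \emph{canonical frame}. By~\eqref{eq:classical}, the partition $\{X,C\setminus X\}$ is linear with the canonical frames.

\begin{lemma}\label{lem:unique}
A linear partition with at least three parts determines its frames and its terms $\Lambda_a$. Every linear partition that refines it has the same terms.
\end{lemma}

\begin{proof}
Let $X,X'$ be two parts, and let $A$ be a nonzero element of the span of $\alpha^X$. The Schmidt rank of $\E_X(AH_C)$ across $X'$ is the number of indices $a$ with $\tau(A\alpha^X_a)\ne0$. So the lines $\C\alpha^X_a$ are determined by $H_C$, and then so are the terms. For the last claim, group the factors of the finer partition.
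\end{proof}

\begin{lemma}[Refinement]\label{lem:refine}
Suppose that a linear partition of $C$ has at least three parts, and that a split $X$ crosses one of its parts $B$. Then the partition remains linear when $B$ is replaced by $B\cap X$ and $B\setminus X$.
\end{lemma}

\begin{proof}
There are at least two parts besides $B$. So we can choose distinct parts $B_1,B_2\ne B$ such that $X$ meets $B_1$ and $C\setminus X$ meets $B_2$. If $B_1\not\subseteq X$, then the splits $B_1$ and $X$ cross, and we replace $X$ by $X\cup B_1$ using Lemma~\ref{lem:uncross}. This does not change $B\cap X$. Now $B_1\subseteq X$, and $Y=C\setminus X$ meets both $B$ and $B_2$.

Let $\U$ be the three-dimensional span of the Schmidt vectors of $H_C$ on $Y$. Let $\U_a$ be the corresponding span for $\Lambda_a$. Applying $\E_{B_1}(\alpha^{B_1}_a\,\cdot\,)$ to $H_C$ isolates the $a$-th term, so $\U_a\subseteq\U$. Moreover, $\U_a$ is a tensor product of spaces $\U_a^{B'}$, one for each part $B'$ that meets $Y$. Here $\U_a^{B'}$ is the Schmidt span of $\alpha^{B'}_a$ on $B'\cap Y$.

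Suppose that some $\alpha^B_a$ is not a product across $(B\cap X,B\cap Y)$. If two members of a frame are products, then so is the third. So at least two members are not products, say $\alpha^B_1$ and $\alpha^B_2$. Then $\U_1^B$ and $\U_2^B$ have dimension at least $2$. Since $\dim\U=3$, the spaces $\U_1^{B_2}$ and $\U_2^{B_2}$ are one-dimensional, and $\U_1\cap\U_2\ne0$. Hence these two one-dimensional spaces coincide. That is,
\[
\alpha_1^{B_2}=v_1\otimes u,\qquad\alpha_2^{B_2}=v_2\otimes u,\qquad u\in\A_{B_2\cap Y}.
\]
Then $\alpha_3^{B_2}$ is proportional to $v_1^\dagger v_2\otimes u^\dagger u$. As $\tau(u^\dagger u)>0$, this operator is not full on $B_2$, a contradiction.

So each $\alpha^B_a$ is a product. Its two factors can be taken to be Hermitian unitaries. They are full on $B\cap X$ and on $B\cap Y$, and they inherit the product relation. Thus they form two frames.
\end{proof}

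\section{The Structure of Lines}\label{sec:lines}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:lines}
Let $L$ be a line with $k\ge3$ classes.
\begin{enumerate}
\item Each class $X$ is a split of every circuit $C\subseteq L$ that contains it. The algebra $\B(X)=\B_C(X)$ does not depend on $C$.
\item If $k=3$, then every class has even size.
\item If $k\ge4$, then there is one frame on each class such that, for every circuit of $L$, the partition into classes is linear with these frames.
\end{enumerate}
\end{theorem}

Let $C,D$ be distinct circuits of $L$ that contain a class $X$. By Lemma~\ref{lem:product} and~\eqref{eq:marginal},
\begin{equation}\label{eq:eliminate}
4\,\E_X(\Pi_C\Pi_D)=4\,\E_X\Pi_L=\Pi_{L\setminus X}.
\end{equation}

\begin{lemma}\label{lem:transfer}
If $X$ is a split of $C$, then it is a split of $D$, and $\B_D(X)=\B_C(X)$.
\end{lemma}

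\begin{proof}
Let $A$ be the orthogonal projection of $\Pi_D$ onto $\B_C(X)\otimes\A_{E\setminus X}$. Replacing $\Pi_D$ by $A$ does not change the left side of~\eqref{eq:eliminate}. Since $A$ acts trivially on $C\setminus D$, Lemma~\ref{lem:contract} gives $\|A\|\ge\|\Pi_{L\setminus X}\|=\|\Pi_D\|$. Hence $A=\Pi_D$. So the Schmidt vectors of $H_D$ on $X$ lie in the three-dimensional traceless part of $\B_C(X)$.
\end{proof}

\subsection{Three Classes}

\begin{lemma}\label{lem:three}
If $k=3$, then each class is a split of both circuits that contain it, and it has even size.
\end{lemma}

\begin{proof}
Let the classes be $X,Y,Z$, and put $C=X\cup Y$ and $D=X\cup Z$. Take a Schmidt decomposition $H_C=\sum s_\mu\alpha_\mu\otimes\beta_\mu$, and put $\gamma_\mu=\E_X(\alpha_\mu H_D)\in\A_Z$. By~\eqref{eq:eliminate},
\[
H_{Y\cup Z}=\E_X(H_CH_D)=\sum_\mu s_\mu\,\beta_\mu\otimes\gamma_\mu .
\]
Thus $\sum s_\mu^2\|\gamma_\mu\|^2=3=\sum s_\mu^2$. Lemma~\ref{lem:contract} gives $\|\gamma_\mu\|\le1$, so all these norms equal $1$. But $\sum\|\gamma_\mu\|^2\le\|H_D\|^2=3$. Hence there are only three terms, and $X$ is a split of $C$. By Lemma~\ref{lem:transfer}, it is a split of $D$ with the same algebra.

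If $|X|$ were odd, this algebra would be $M_2(\C)$. We could then take the $\alpha_a$ to be its Pauli matrices and write $H_C=\sum\alpha_a\otimes\beta_a$ and $H_D=\sum\alpha_a\otimes\gamma_a$, with $(\beta_a)$ and $(\gamma_a)$ orthonormal. This gives
\[
[H_C,H_D]=\sum_{a,b}[\alpha_a,\alpha_b]\otimes\beta_a\otimes\gamma_b\ne0,
\]
contrary to Lemma~\ref{lem:product}.
\end{proof}

\subsection{Symmetric Projections}

The next lemma is a real version of the separability of low-rank states with positive partial transpose~\cite{HLVC}. We give a direct proof. By a \emph{ray} we mean a real unit vector up to sign.

\begin{lemma}\label{lem:symmetric}
Let $P=(P_{ab})$ be an $m\times m$ matrix whose entries are operators on a finite-dimensional space. Suppose that $P=P^\dagger=P^2$, that $P_{ab}=P_{ba}$, and that $\sum_aP_{aa}=I$. Then the entries commute, and
\[
P=\sum_e ee^\T\otimes p_e ,
\]
where $e$ runs over finitely many rays in $\R^m$, and the $p_e$ are orthogonal projections with sum $I$.
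\end{lemma}

\begin{proof}
The entries are Hermitian, and $\sum_{a,b}P_{ab}P_{ab}=\sum_aP_{aa}=I$. Hence $\sum_{a,b,c,d}\|P_{ab}P_{cd}\|^2=1$. Also
\[
\sum_{a,b,c,d}\tau(P_{cd}P_{ab}P_{ad}P_{cb})=\sum_{b,c,d}\tau(P_{cd}P_{db}P_{bc})=1 .
\]
It follows that $\sum\|P_{ab}P_{cd}-P_{ad}P_{cb}\|^2=0$. So $P_{ab}P_{cd}$ is invariant under each of the swaps $a\leftrightarrow b$, $c\leftrightarrow d$ and $b\leftrightarrow d$. These generate all permutations of the four indices, so the entries commute. On each joint eigenspace, $P$ is a real symmetric projection of trace $1$.
\end{proof}

Let $i,j$ be distinct qubits of a circuit $C$, and write
\[
H_C=\sum_{a,b=1}^3\sigma^i_a\sigma^j_b\,R_{ab},\qquad R_{ab}\in\A_{C\setminus\{i,j\}} .
\]

\begin{lemma}\label{lem:orthogonal}
The $R_{ab}$ commute, and $R^\T R=RR^\T=I$. Each $2\times2$ minor of $R$ equals an entry of $R$, up to sign.
\end{lemma}

\begin{proof}
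In the magic basis of two qubits~\cite{HW}, every $\sigma_a\otimes\sigma_b$ is a real symmetric matrix. So Lemma~\ref{lem:symmetric} applies to $\Pi_C$, regarded as a $4\times4$ matrix. On each joint eigenspace of the $R_{ab}$, it is a rank-one projection on $i,j$ with maximally mixed marginals. The correlation matrix of a maximally entangled pair of qubits is orthogonal with determinant $-1$.
\end{proof}

For a third qubit $l\in C$, write $R_{ab}=\sum_c\sigma^l_cT_{abc}$. We regard $T$ as a $9\times3$ matrix with rows $(a,b)$ and Hermitian operator entries, and $R$ as a column of length $9$. Put $P^l=TT^\dagger$, that is,
\[
P^l_{ab,a'b'}=\E_l(R_{ab}R_{a'b'}).
\]
We write $\tr_1$ and $\tr_2$ for the partial traces over the indices $a$ and $b$.

\begin{lemma}\label{lem:P}
The matrix $P^l$ is a projection, and $P^lR=R$. It is invariant under each of the swaps $a\leftrightarrow a'$ and $b\leftrightarrow b'$. Moreover, $\tr_1P^l=I$ and $\tr_2P^l=I$.
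\end{lemma}

\begin{proof}
Apply the orthogonality relation of Lemma~\ref{lem:orthogonal} to the pair $(j,l)$, and average over $i$. This gives $\sum_{a,b}T_{abc}T_{abc'}=\delta_{cc'}I$. So $T$ is an isometry, $P^l$ is a projection, and $P^lR=R$.

The minors of $R$ are annihilated by $\E_l$. This gives invariance under $a\leftrightarrow a'$. Since the $R_{ab}$ commute, invariance under $b\leftrightarrow b'$ follows. The partial traces come from $R^\T R=RR^\T=I$.
\end{proof}

\subsection{At Least Four Classes}

In this subsection $k\ge4$. Fix a class $X$ and a circuit $C\subseteq L$ that contains it. Then $C\setminus X$ consists of at least two classes.

\begin{lemma}\label{lem:key}
Let $i,j\in C\setminus X$ lie in different classes. Then $P^l$ is the same for all $l\in X$.
\end{lemma}

\begin{proof}
The circuit $D=L\setminus X$ also contains $i$ and $j$. Fix $m\in D\setminus C$, and define $R'$, $T'$ and $P'$ from $D$ and the qubits $i,j,m$. They act trivially on $X$ and do not depend on $l$.

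The set $L\setminus\{i,j\}$ is independent, so $\E_{\{i,j\}}(\Pi_C\Pi_D)=I/16$. This says that $\sum_{a,b}R_{ab}R'_{ab}=0$. Comparing the coefficients of $\sigma^l_c\sigma^m_d$ gives $T^\dagger T'=0$. Therefore
\[
P_1=P^l,\qquad P_2=P',\qquad P_3=I-P_1-P_2
\]
are mutually orthogonal projections. All three have the swap symmetries and the partial traces stated in Lemma~\ref{lem:P}. Apply Lemma~\ref{lem:symmetric} in the index $a$. We obtain
\[
P_s=\sum_e ee^\T\otimes p^s_e\qquad(s=1,2,3),
\]
where $e$ runs over rays in $\R^3$. The projections $p^s_e$ act on the index $b$ and on the qubits.

\emph{Step 1: the $p^s_e$ commute.}
From $P_1P_2=0$ we get $p^1_ep^2_f=0$ unless $e\perp f$. Let $e\ne e'$ be rays. Only one ray $f$ is orthogonal to both, so at most one term of $\sum_fp^1_ep^2_fp^1_{e'}=0$ can be nonzero. Hence all the terms vanish, and $p^1$ commutes with $p^2$. So there are orthogonal projections $\omega_{\mathbf e}$ with sum $I$, indexed by ordered triples $\mathbf e=(e_1,e_2,e_3)$ of orthogonal rays, such that
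\[
P_s=\sum_{\mathbf e}e_se_s^\T\otimes\omega_{\mathbf e}\qquad(s=1,2,3).
\]
For an unordered triple $F$, let $\varphi_F$ be the sum of $\omega_{\mathbf e}$ over the orderings $\mathbf e$ of $F$.

\emph{Step 2: $\varphi_F$ acts trivially on the index $b$.}
Let $J_1,J_2,J_3$ act on this index by $(J_c)_{bb'}=\varepsilon_{cbb'}$. Every $3\times3$ matrix $A$ satisfies $\sum_cJ_cAJ_c^\T=(\tr A)I-A^\T$. By the swap symmetry and the partial trace condition, $\sum_cJ_cP_sJ_c^\T=I-P_s$. Multiplying by $P_s$ on both sides gives $P_sJ_cP_s=0$.

So if $\omega_{\mathbf e}J_c\,\omega_{\mathbf f}\ne0$, then $e_s\perp f_s$ for $s=1,2,3$. The orthogonal matrix $(e_s^\T f_t)_{s,t}$ then has zero diagonal. In dimension three, such a matrix is a signed permutation matrix: any two of its rows overlap in only one position, so every column has at most one nonzero entry. Hence $\mathbf e$ and $\mathbf f$ are orderings of the same triple. Therefore $\varphi_F$ commutes with the $J_c$, and these generate $M_3(\C)$.

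\emph{Step 3: $\varphi_F$ does not depend on $l$.}
We have $\varphi_FP_2=\sum_{f\in F}ff^\T\otimes\varphi_Fp^2_f$. By Step 2 and $\tr_2P_2=I$, we get $\tr_2(\varphi_Fp^2_f)=\varphi_F$ for $f\in F$. For $f\notin F$ we have $\varphi_Fp_f^2=0$. Hence
\[
\tr_2p^2_f=\sum_{F\ni f}\varphi_F,\qquad\text{and so}\qquad\varphi_F=\prod_{f\in F}\tr_2p^2_f .
\]
Thus $\varphi_F$ is determined by $P'$.

\emph{Step 4: a formula for $P^l$.}
Fix $F$. For $f\in F$, let $R_f$ be the column with entries $\sum_af_aR_{ab}$ for $b=1,2,3$, and put $\pi_f=\varphi_Fp^1_f$. Since $R^\T R=I$, we have $\sum_{g\in F}R_gR_g^\dagger=I$. The identity $P_1R=R$ gives $\varphi_FR_g=\pi_gR_g$ for $g\in F$. For $g\ne f$ it follows that $\pi_fR_g=\pi_f\pi_gR_g=0$. Therefore
\[
\pi_f=\pi_f\sum_{g\in F}R_gR_g^\dagger=\pi_fR_fR_f^\dagger=\varphi_FR_fR_f^\dagger .
\]
We conclude that $P^l=\sum_F\sum_{f\in F}ff^\T\otimes\varphi_FR_fR_f^\dagger$. By Step 3, the right side does not depend on $l$.
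\end{proof}

\begin{lemma}\label{lem:foursplit}
The class $X$ is a split of $C$.
\end{lemma}

\begin{proof}
Let $(\gamma_\mu)$ be an orthonormal Hermitian basis of $\A_X$, and write $H_C=\sum_\mu\gamma_\mu\otimes h_\mu$. For $j\in C\setminus X$, consider the operator matrix
\[
G^j=\bigl(\E_j(h_\mu h_{\mu'})\bigr)_{\mu,\mu'} .
\]
Write $h_\mu=\sum_b\sigma^j_bV_{b\mu}$, so that $G^j=V^\dagger V$. Apply the orthogonality relation of Lemma~\ref{lem:orthogonal} to $j$ and a qubit of $X$, and average over $X$. This gives $VV^\dagger=I$. So $G^j$ is a projection.

Now let $i,j\in C\setminus X$ lie in different classes, and write $h_\mu=\sum_{a,b}\sigma^i_a\sigma^j_bW_{ab,\mu}$. Then
\[
W^\dagger W=\E_iG^j=\E_jG^i,\qquad WW^\dagger=\E_XP^l\quad(l\in X).
\]
Each $P^l$ acts trivially on $l$. By Lemma~\ref{lem:key}, it therefore acts trivially on all of $X$. So $WW^\dagger=P^l$ is a projection, and hence so is $\E_iG^j$. The projections $G^j$ and $\E_iG^j$ have the same trace, and thus the same Hilbert--Schmidt norm. Since $\E_i$ is an orthogonal projection for this norm, they are equal. By symmetry, $G^j=W^\dagger W=G^i$.

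As $C\setminus X$ has at least two classes, all the matrices $G^j$ coincide. The entries of $G^j$ act trivially on $j$, so the common matrix has scalar entries. It is the Gram matrix $(\tau(h_\mu h_{\mu'}))$, and it is a projection of trace $\|H_C\|^2=3$. Hence $H_C$ has Schmidt rank $3$ across $X$.
\end{proof}

\subsection{Synthesis of All Cases}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
The first two statements follow from Lemmas~\ref{lem:transfer}, \ref{lem:three} and~\ref{lem:foursplit}. Let $k\ge4$. The projections of the circuits of $L$ lie in $\bigotimes_j\B(X_j)$. By Lemma~\ref{lem:product}, so does $\Pi_L$. Averaging $\Pi_L$ over any two classes gives $I/16$. Since all circuits are even, every class has the same parity as $|L|$.

\emph{Even classes.}
Label the minimal projections of each $\B(X_j)$ by $\F_2^2$. Then $\Pi_L$ is the indicator of a set $K\subseteq(\F_2^2)^k$ in which any $k-2$ coordinates can be prescribed and determine the other two. Regard the last two coordinates as functions of the first $k-2$.

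Fixing all but two of the arguments gives a pair of orthogonal Latin squares of order $4$. Both are isotopic to the table of $\F_2^2$. Every permutation of $\F_2^2$ is affine, so both squares are affine maps. A function whose restrictions to any two arguments are affine is itself affine. Thus $K$ is an affine subspace.

Each circuit projection is therefore the indicator of an affine subspace of codimension $2$. So $H_C$ is a signed sum of the three nontrivial characters in a group of order $4$. As $H_C$ is full, each of them is nontrivial on every class of $C$. Hence the partition into classes is linear, with the canonical frames.

\emph{Odd classes.}
Now $k$ is odd, and each $\B(X_j)$ is the algebra of one qubit. The $16$ conjugates of $\Pi_L$ by the Pauli operators on any two of these $k$ qubits sum to $I$. So they are mutually orthogonal, and $\Pi_L$ defines a pure code of distance at least $3$. Its $1+3k$ conjugates by Pauli operators of weight at most one are mutually orthogonal, and each has normalized trace $1/16$. Thus $k=5$, and the code is a $((5,2,3))$ code.

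By Theorem~\ref{thm:rains}, we can choose Pauli matrices in each $\B(X_j)$ so that it is the five-qubit stabilizer code. Then each $H_C$ is the sum of the three nontrivial stabilizers supported on $C$. This is the required form.
\end{proof}

\section{Rigidity for 3-Connected Non-binary Matroids}\label{sec:rigid}

\subsection{Crossing Lines}

\begin{lemma}\label{lem:crossing}
Let $N$ be a $3$-connected matroid. Let a circuit $C$ be partitioned into sets $B,B'$, each of size at least $2$. Then there is a line $L\supseteq C$ such that $B$ and $B'$ each meet at least two classes of $L$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:tutte}, there is a set $J$ disjoint from $C$ such that $\lambda(B)\ge2$ in the restriction of $N/J$ to $C$. We may take $J$ to be independent. In terms of nullities in $N$,
\begin{equation}\label{eq:link}
\nu(C\cup J)-\nu(B\cup J)-\nu(B'\cup J)\ge2 .
\end{equation}
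Choose a basis of $C\cup J$ that contains all but one element of $C$. There are $\nu(C\cup J)-1$ elements $t\in J$ outside this basis. For each of them, the union $L_t$ of $C$ and the fundamental circuit of $t$ is a line.

Suppose that for every $t$, one of $B,B'$ lies in a single class of $L_t$. Removing that class leaves a circuit other than $C$. This circuit lies in $B\cup J$ or in $B'\cup J$, and it contains $t$ but none of the other such elements. Since each of these circuits has a private element,
\[
\nu(B\cup J)+\nu(B'\cup J)\ge\nu(C\cup J)-1 .
\]
This contradicts~\eqref{eq:link}.
\end{proof}

\subsection{Resolving the Circuits}

Suppose now that, for some $W\subseteq E$, the restriction $M|W$ is a series extension of a $3$-connected non-binary matroid $N$. Each element $e$ of $N$ corresponds to a series class $X_e\subseteq W$, which we call a \emph{block}. The circuits, lines and classes of $M|W$ are those of $N$, with elements replaced by blocks. Every circuit consists of at least three blocks. We say that a circuit is \emph{resolved} if its partition into blocks is linear.

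\begin{lemma}\label{lem:resolve}
Suppose that a circuit $C\subseteq W$ has a linear partition into at least three parts, each a union of blocks. Then $C$ is resolved.
\end{lemma}

\begin{proof}
Take such a partition with as many parts as possible. Suppose that a part $B$ contains at least two blocks. The set $B'=C\setminus B$ also contains at least two. Let $L$ be the line given by Lemma~\ref{lem:crossing}. It has at least three classes.

Choose two classes that meet $B$, and two that meet $B'$. Color the classes inside $C$ with two colors so that each of these two pairs receives both colors. The union $X$ of the classes of one color crosses $B$. By Theorem~\ref{thm:lines}, $X$ is a split: it is a single class if $k=3$, and a union of parts of a linear partition if $k\ge4$. Lemma~\ref{lem:refine} gives a finer linear partition into unions of blocks, a contradiction.
\end{proof}

\begin{lemma}\label{lem:spread}
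Let $L\subseteq W$ be a line with $k\ge3$ classes. If $k=3$, assume that one circuit of $L$ is resolved. Then all circuits of $L$ are resolved, and any two of them have the same frame on each common block.
\end{lemma}

\begin{proof}
Let $k\ge4$. Every circuit of $L$ is resolved, by Theorem~\ref{thm:lines} and Lemma~\ref{lem:resolve}. By Lemma~\ref{lem:unique}, its block frames are the tensor factors of the class frames. The class frames are common to all circuits of $L$.

Let $k=3$, with classes $X,Y,Z$, and let $X\cup Y$ be resolved. The tensor products of its block frames over $X$ are traceless Hermitian unitaries in $\B(X)$. So they form the canonical frame of $\B(X)$. The same holds for $Y$.

One of $X,Y$ has at least two blocks, say $X$. By~\eqref{eq:classical}, the blocks of $X$ together with $Z$ form a linear partition of $X\cup Z$. So $X\cup Z$ is resolved, by Lemma~\ref{lem:resolve}. Hence the canonical frame of $\B(Z)$ also factors over blocks, and $Y\cup Z$ is resolved. In all three circuits, the block frames are the factors of the canonical frames.
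\end{proof}

\subsection{The Quaternary Code}

Given a frame on each block $X_e$, label its members $\alpha^e_x$ by $x\in\F_4^\times$, and put $\alpha^e_0=I$. For $w\in\F_4^{E(N)}$, put $\alpha(w)=\bigotimes_e\alpha^e_{w_e}$. These operators are orthonormal. For every choice of labels, $\alpha(w)\alpha(w')$ equals $\alpha(w+w')$ up to a phase.

\begin{proposition}\label{prop:code}
There are labeled frames on the blocks, and an $\F_4$-linear code $Q$ with matroid $N$, such that
\begin{equation}\label{eq:stabilizer}
\Pi_W=\frac1{|Q|}\sum_{w\in Q}c_w\,\alpha(w),\qquad|c_w|=1 .
\end{equation}
In particular, $N$ is quaternary.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:tutte}, $N$ has a line with at least four classes. Remove from it two elements in different classes, and extend the remaining set to a basis $B$ of $N$. Let $C_t$, for $t\notin B$, be the fundamental circuits. Two of them lie in the chosen line, so they are resolved by Lemma~\ref{lem:spread}.

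Since $N$ is connected, the $C_t$ cover $N$, and their intersection graph is connected. Two that intersect form a line with at least three classes. So Lemma~\ref{lem:spread} shows that all the $C_t$ are resolved, with one common frame on each block. Label these frames arbitrarily. Then
\[
\Pi_{C_t}=\frac14\sum_{w\in Q^t}\pm\,\alpha(w),
\]
where $Q^t$ is an additive group of order $4$ whose nonzero words all have support $C_t$. By Lemma~\ref{lem:product}, $\Pi_W$ is the product of the $\Pi_{C_t}$. This gives~\eqref{eq:stabilizer} for the additive code $Q=\bigoplus_tQ^t$.

Let $U\subseteq E(N)$, and average $\Pi_W$ over the blocks outside $U$. By~\eqref{eq:stabilizer}, the result has squared norm $|Q_U|/|Q|^2$. By Lemma~\ref{lem:flat}, it has squared norm $4^{\nu(U)}/|Q|^2$. Hence
\begin{equation}\label{eq:size}
|Q_U|=4^{\nu(U)}\qquad\text{for all }U\subseteq E(N).
\end{equation}

It remains to choose the labels so that $Q$ is $\F_4$-linear. The words of $Q$ are given by
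\[
w_e=\sum_{t\notin B}A_{et}w_t\qquad(e\in B),
\]
where $A_{et}\in\mathrm{GL}_2(\F_2)$ if $e\in C_t$, and $A_{et}=0$ otherwise. The group $\mathrm{GL}_2(\F_2)\cong S_3$ consists of three even elements, which are the multiplications by $\F_4^\times$, and three odd elements. Each odd element has exactly two fixed vectors.

Consider the bipartite graph with an edge $et$ whenever $A_{et}\ne0$. Take a chordless cycle, with vertex sets $B_0\subseteq B$ and $T_0\subseteq E(N)\setminus B$. For $U=T_0\cup(B\setminus B_0)$, the group $Q_U$ is isomorphic to the kernel of the submatrix of $A$ on $B_0\times T_0$. This kernel is isomorphic to the fixed space of the product of the maps $A_{et}^{\pm1}$ around the cycle. By~\eqref{eq:size} it does not have size $2$, so the product is even.

Every cycle is a sum of chordless cycles, so every cycle has an even number of odd edges. Therefore the odd edges form a cut of the graph. Apply the field automorphism to the labels on one side of this cut. All nonzero $A_{et}$ become even, so $Q$ becomes $\F_4$-linear. By~\eqref{eq:size}, its matroid is $N$.
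\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Apply Proposition~\ref{prop:code} with $W=E$ and $N=M(\rho)$. The blocks are single qubits. After local unitaries, their frames are the Pauli matrices, up to sign. Each $\Pi_{C_t}$ is then a stabilizer projection, and these commute. So $\rho$ is the maximally mixed state of a stabilizer code, whose underlying code $Q$ is linear. As the stabilizers commute, $Q$ is Hermitian self-orthogonal~\cite{CRSS}.

A second state with the same entropies gives a code $Q'$ with the same matroid. By Theorem~\ref{thm:kahn}, $Q'$ is obtained from $Q$ by a permutation of $\F_4^\times$ in each coordinate. Single-qubit Clifford gates realize all such permutations. The signs of the stabilizer generators can then be matched by conjugating with a Pauli string.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
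The implication $(3)\Rightarrow(1)$ is given by the states $\rho_Q$.

$(1)\Rightarrow(2)$. The parity conditions follow from Lemma~\ref{lem:even} and Theorem~\ref{thm:lines}. Suppose that $M$ is not quaternary, and choose a minimal set $W$ such that $M|W$ is not quaternary. Direct sums, $2$-sums and series extensions preserve representability over a field. So $M|W$ is connected, and it is a series extension of a non-quaternary matroid $N$ with no series pairs.

We claim that $N$ is $3$-connected. Otherwise it is the $2$-sum of connected matroids $N_1$ and $N_2$, each with at least three elements, where $N_1$ is not quaternary. Since $N$ has no series pairs, $N_2$ is not a circuit. Delete all elements of $N_2$ outside one circuit through the basepoint. What remains is a proper restriction of $N$ that is a series extension of $N_1$, or a copy of $N_1$. This contradicts the minimality of $W$.

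Every binary matroid is quaternary, so $N$ is non-binary. Proposition~\ref{prop:code} now shows that $N$ is quaternary, a contradiction.

$(2)\Rightarrow(3)$. Let $Q$ be any $\F_4$-linear code with matroid $M$. It is spanned by words supported on the fundamental circuits of one basis. The Hermitian product of a word with itself is its weight modulo $2$. So each of these words is orthogonal to itself. Any two of them lie in $Q_L$ for a line $L$, and it suffices to show that $Q_L$ is self-orthogonal.

The code $Q_L$ has five one-dimensional subspaces. If $L$ has $k$ classes, then $k$ of these subspaces are supported on circuits, and the others have support $L$. We check that $|L|$ is even when $k\le4$.
\begin{itemize}
\item For $k=2$, the line is a disjoint union of two circuits.
\item For $k=3$, the classes are even by hypothesis.
\item For $k=4$, the four classes have the same parity, because all circuits are even.
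\end{itemize}
So every word of $Q_L$ has even weight. For $u,v\in Q_L$, let $z=\sum_eu_e\overline{v_e}$. Expanding the product of $xu+v$ with itself gives $xz+\overline{xz}=0$ for all $x\in\F_4$. Hence $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho$ be the Choi state of an ideal qubit scheme for $\Gamma$. By Lemma~\ref{lem:scheme} and Theorem~\ref{thm:matroid}, $M(\rho)$ is the matroid of a Hermitian self-orthogonal code $Q$. Moreover, $A\in\Gamma$ exactly when $\dim Q_{A\cup\{0\}}>\dim Q_A$. So $\Gamma$ is the port of $Q$. If the scheme is pure, then $0=S(E)=n+1-2\dim Q$, and $Q$ is self-dual.

Conversely, let $\Gamma$ be the port of a Hermitian self-orthogonal code $Q$. This code has no word of weight $1$, so the marginal of $\rho_Q$ on qubit $0$ is $I/2$. Thus $\rho_Q$ is the Choi state of a channel. For this state,
\[
S(A\cup\{0\})-S(A)=1-2\bigl(\dim Q_{A\cup\{0\}}-\dim Q_A\bigr).
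\]
This equals $-1$ for $A\in\Gamma$ and $+1$ otherwise. So the channel is an ideal qubit scheme for $\Gamma$. If $Q$ is self-dual, then $\rho_Q$ is pure, and the channel is an isometry.
\end{proof}

Finally, we recover the classical four-letter theorem as a special case.

\begin{corollary}[Kalantari--Khazaei~\cite{KK4}]\label{cor:classical}
Let $(\xi_e)$ be random variables with values in a four-element set. Suppose that their joint entropies, in bits, are twice the rank function of a matroid $N$. Then $N$ is quaternary.
\end{corollary}

\begin{proof}
Encode each $\xi_e$ as one of the four Bell states of a pair of qubits. A single qubit of such a pair is maximally mixed and independent of all other pairs. Suppose that a set of qubits consists of the complete pairs indexed by $U$, together with $h$ unpaired qubits. Its entropy is then $2r_N(U)+h$. So the state is matroidal, and its matroid is obtained from $N$ by replacing each element with a series pair. This matroid is quaternary by Theorem~\ref{thm:matroid}, and $N$ is one of its minors.
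\end{proof}

\end{document}
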